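\documentclass[pra,onecolumn,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Collisional lifetime of $D$-band bosons in optical lattices at arbitrary scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The golden rule predicts that the collisional lifetime of an excited-band condensate scales as $1/a_s^2$. Measurements on $D$-band Feshbach molecules show an additional intercept $\tau_0$, and have led to the suggestion that the lifetime vanishes at unitarity. This work treats the underlying two-body problem in a one-dimensional optical lattice to all orders in $a_s$, keeping every band. We prove that at every depth $U_0>0$ the two-body lifetime is finite and nonzero for all real $1/a_s$, and that the loss rate obeys an exact sum rule. For shallow lattices we derive the lifetime in closed form through second order in $U_0$, which gives a parameter-free intercept that initially decreases with depth. In the deep-lattice limit the lifetime of a dilute condensate becomes independent of $a_s$ and grows linearly with $U_0$, whereas the golden rule predicts a decrease as $U_0^{-1/2}$. The products are then shared equally between the $S$ and $P$ bands. We also locate a threshold cusp at $U_0\simeq13.3E_r$, within the measured range of depths.
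\end{abstract}
\maketitle

\section{Introduction}

Bosons in the excited bands of optical lattices give access to orbital phases with no counterpart in the lowest band~\cite{LiLiu}. Collisions limit the time available to study them. The decay rates have been calculated to lowest order in the $s$-wave scattering length $a_s$ for several geometries~\cite{Isacsson,Spielman,Zhai,Paul,Shui}. These calculations describe weakly interacting atoms well, and they predict an optimal lattice depth for the $D$ band~\cite{Shui}.

Wei \textit{et al.}~\cite{Wei} measured the lifetime $\tau$ of $^6$Li$_2$ molecules in the $D$ band of a one-dimensional (1D) lattice under strong interactions. Their model gives $\tau\propto1/a_s^2$, while their data follow $\tau-\tau_0\propto1/a_s^2$ with a depth-dependent $\tau_0$ that the model does not contain. They further suggested that $\tau$ tends to zero as $a_s$ diverges. A companion study of scattering halos also uses the lowest-order cross-section~\cite{Chen}.

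Methods that go beyond this order exist. Petrov and Shlyapnikov solved the scattering problem in a single harmonic layer~\cite{Petrov}. Orso \textit{et al.}~\cite{Orso} and Wouters and Orso~\cite{Wouters} reduced the lattice problem to an integral equation for the wave function at contact. That equation has been solved for bound states and for elastic scattering in the lowest band~\cite{Orso,OrsoShl,Wouters}. Multiband scattering has also been treated in tubes without transverse motion~\cite{Terrier}. To our knowledge, the decay of an excited-band condensate in a 1D lattice with free transverse motion has been calculated only with the golden rule.

In this study, we start from the contact equation and the Hamiltonian of Ref.~\cite{Wei}, and determine what replaces the $1/a_s^2$ law. At arbitrary depth, we prove that the loss rate has neither a pole nor a zero at real $1/a_s$, and we evaluate its integral over $1/a_s$. For shallow and deep lattices, we solve the equation asymptotically without expanding in $a_s$. The intercept then appears as a two-body effect, and an optimal depth can only be a local maximum of the dilute-gas lifetime.

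The model is set up in Sec.~\ref{sec:model}, and Sec.~\ref{sec:exact} contains the results that hold at every depth. Section~\ref{sec:life} gives the dependence of the lifetime on scattering length and depth. Section~\ref{sec:channels} discusses the scattering channels and the range of validity, and Sec.~\ref{sec:conclusion} concludes. Longer derivations are in the appendices.

\section{Theoretical model beyond the golden rule}\label{sec:model}

Consider two identical bosons of mass $m$ with a zero-range interaction in the potential $U_0\cos^2(k_lx)$, where $k_l=\pi/L$. We measure lengths in $1/k_l$ and energies in $E_r=\hbar^2k_l^2/2m$, and write
\begin{equation}
s=U_0/E_r,\qquad v=s/4,\qquad a=k_la_s,\qquad y=1/a .
\end{equation}
Up to a constant, the noninteracting Hamiltonian is
\begin{equation}
H_0=h_1+h_2-2\nabla_{\bm\rho}^2,\qquad h=-\partial_x^2+2v\cos2x ,
\end{equation}
where $\bm\rho$ is the transverse separation. The interaction imposes the Bethe--Peierls condition $\Psi\simeq(y-1/r)\,\xi(X)$ at small distance $r$, with $X=(x_1+x_2)/2$.

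Brackets denote averages over one period, and $\langle f|g\rangle=\langle f^*g\rangle$. The Bloch waves $\psi_{n,q}$ have $|q|\le1$, energies $E_{n,q}$ and $\langle|\psi_{n,q}|^2\rangle=1$. The bands $n=0,1,2,3,4$ are called $S,P,D,F,G$. We write $\mathcal E_n$ and $\psi_n$ for the energy and the real Bloch wave at the minimum of band $n$. The condensate occupies $\psi_D$, which has $q=0$. The incoming pair therefore has energy $E=2\mathcal E_D$ and contact amplitude $\phi=\psi_D^2$. A channel $\gamma=(n_1,n_2,q)$ with zero total quasi-momentum is described by
\begin{equation}
\epsilon_\gamma=E_{n_1,q}+E_{n_2,-q},\qquad
\phi_\gamma=\psi_{n_1,q}\psi_{n_2,-q},\qquad
\sum_\gamma\equiv\sum_{n_1,n_2}\int_{-1}^{1}\frac{dq}{2\pi}.
\end{equation}

The scattering state is the incoming wave minus $8\pi(H_0-E-i0)^{-1}\delta(\mathbf r)\xi(X)$. Expanded in channels, it reads
\begin{equation}
\Psi=\psi_D(x_1)\psi_D(x_2)-2\sum_\gamma\langle\phi_\gamma|\xi\rangle\,
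\psi_{n_1,q}(x_1)\psi_{n_2,-q}(x_2)\,
K_0\Big(\rho\sqrt{(\epsilon_\gamma-E-i0)/2}\Big),
\label{eq:Psi}
\end{equation}
with $K_0$ the modified Bessel function. At short distance $\Psi\simeq\phi-\xi/r+\Lambda\xi$, which defines an operator $\Lambda$. The boundary condition becomes the contact equation of Ref.~\cite{Wouters},
\begin{equation}
(y-\Lambda)\xi=\phi,\qquad A\equiv\langle\phi|\xi\rangle .
\label{eq:contact}
\end{equation}
Here $A/k_l$ is the complex scattering length of the $D$-band pair. Since $\phi$ is even and $\Lambda$ conserves parity, we work throughout with even $\pi$-periodic functions. A basis is $|0\rangle=1$ and $|j\rangle=\sqrt2\cos2jX$.

Appendix~\ref{app:kernel} shows that, for any $\mu>\sqrt{2v}$,
\begin{equation}
\Lambda=\sqrt{\mu^2-\tfrac14\partial_X^2}
+\sum_\gamma|\phi_\gamma\rangle\langle\phi_\gamma|
\ln\frac{\epsilon_\gamma-E-i0}{\epsilon_\gamma+2\mu^2}+R_\mu,
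\qquad \|R_\mu\|\le\mu-\sqrt{\mu^2-2v}.
\label{eq:Lambda}
\end{equation}
The remainder $R_\mu$ is Hermitian and vanishes as $\mu\to\infty$. Moreover, $\Lambda$ differs from $\mathrm{diag}(0,1,2,\dots)$ by a compact operator. Its anti-Hermitian part is $-iW$, where
\begin{equation}
W=\pi\sum_{\epsilon_\gamma<E}|\phi_\gamma\rangle\langle\phi_\gamma|\ \ge0 .
\label{eq:W}
\end{equation}

In an open channel, $2K_0$ becomes the outgoing wave $i\pi H_0^{(1)}(k\rho)$ with radial velocity $4k$. The channel thus carries the flux $16\pi^2|\langle\phi_\gamma|\xi\rangle|^2$. As in Refs.~\cite{Zhai,Wei}, we describe a dilute condensate by independent binary collisions, $\dot n_D=-Kn_D^2$. There are $N^2/2$ pairs among $N$ particles, and each collision removes two particles from the condensate. In physical units this gives
\begin{equation}
K=\frac{8\hbar L}{m}\langle\xi|W|\xi\rangle=-\frac{8\hbar L}{m}\im A .
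\label{eq:K}
\end{equation}
The second form is the imaginary part of Eq.~\eqref{eq:contact} projected on $\xi$. Partial rates follow by restricting the sum in $W$. With the $1/e$ definition of Ref.~\cite{Wei} and the initial density $n_D^i$, the lifetime is
\begin{equation}
\tau=\frac{e-1}{Kn_D^i}=\frac{\tau_*}{2|\im A|},\qquad
\tau_*=\frac{(e-1)m}{4\hbar Ln_D^i}.
\label{eq:tau}
\end{equation}

The golden rule is the approximation $\xi=a\phi$. It reproduces the overlap integrals of Refs.~\cite{Zhai,Wei}. Our prefactor refers to a pure condensate and omits the additional statistical factor of two of Ref.~\cite{Zhai}. It is checked against free-space scattering below Eq.~\eqref{eq:zero}.

\section{Exact results at arbitrary lattice depth}\label{sec:exact}

\subsection{A finite lifetime at every scattering length}

The amplitude $A$ could diverge if a bound pair at energy $E$ were decoupled from all open channels. The loss could vanish if the decay amplitudes cancelled. We show that neither occurs:

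\textit{For every $s>0$ and every real $y$, including $y=0$, Eq.~\eqref{eq:contact} has a unique even solution. The lifetime satisfies $0<\tau<\infty$ and is a real-analytic function of $y$.}

The main step is that an even square-integrable function $\zeta$ vanishes if it is orthogonal to $|\psi_{S,q}|^2$ for all $q$. Completeness of squared eigenfunctions is a classical idea of inverse spectral theory~\cite{Borg}. For the cosine lattice we can give a short direct proof.

Let $Y(x';x)$ solve $hY=\epsilon Y$ in $x'$, with $Y=0$ and $\partial_{x'}Y=1$ at $x'=x$. Define $p(x,\epsilon)=Y(x+\pi;x)$. This function is entire in $\epsilon$, and it is positive for $\epsilon<-2v$. Expressing $Y$ through $\psi_{S,q}$ and its conjugate shows that
\[
p(x,E_{S,q})\propto\sin(\pi q)\,|\psi_{S,q}(x)|^2 .
\]
Hence the entire function $\langle p\,\zeta\rangle$ vanishes on the $S$ band, and so for all $\epsilon$.

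A product of two solutions obeys $p'''=4(V-\epsilon)p'+2V'p$, with $V=2v\cos2x$. This equation and the evenness of $p$ extend to all $\epsilon$ by analyticity. For $p=\sum_jp_je^{2ijx}$ we obtain
\begin{equation}
2j(\epsilon-j^2)p_j=v\left[(2j-1)p_{j-1}+(2j+1)p_{j+1}\right],\qquad j\ge1 .
\label{eq:rec}
\end{equation}
For $\epsilon<-2v$ it follows that $\sup_{l\ge j}|p_l|\le(2v/|\epsilon|)\sup_{l\ge j-1}|p_l|$, and thus $|p_j|\le(2v/|\epsilon|)^jp_0$. Inserting this bound in Eq.~\eqref{eq:rec} gives, by induction,
\begin{equation}
\frac{p_j}{p_0}=c_j\Big(\frac v\epsilon\Big)^j+O(|\epsilon|^{-j-1}),\qquad
c_j=4^{-j}\binom{2j}{j},\qquad \epsilon\to-\infty .
\label{eq:cj}
\end{equation}
If $\cos2Jx$ were the lowest harmonic present in $\zeta$, then $\epsilon^J\langle p\,\zeta\rangle/p_0$ would tend to a nonzero limit. Therefore $\zeta=0$.

All $(S,S)$ channels are open, so $\langle\zeta|W|\zeta\rangle>0$ for every even $\zeta\ne0$. If $\Lambda\zeta=y\zeta$ with real $y$, taking the imaginary part gives $\langle\zeta|W|\zeta\rangle=0$. Thus $\Lambda$ has no real eigenvalue. Its resolvent is compact, so $(y-\Lambda)^{-1}$ exists and is analytic on the whole real axis. Finally, $\xi\neq0$ implies $K>0$, which completes the proof.

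A lifetime that vanishes at unitarity, as suggested in Ref.~\cite{Wei}, therefore cannot result from binary collisions in this model.

\subsection{A sum rule for the loss rate}

Because $W\ge0$, the function $A(y)$ is analytic with $\im A<0$ for $\im y>0$. Also, $yA\to\langle\phi|\phi\rangle$ as $y\to i\infty$. The Herglotz representation then gives $A(y)=\int d\sigma(t)/(y-t)$, with a positive measure of total weight $\langle\psi_D^4\rangle$. We have shown that $A$ is analytic across the real axis, so no weight sits in real poles and $d\sigma=-\pi^{-1}\im A\,dt$. Equation~\eqref{eq:K} yields
\begin{equation}
\int_{-\infty}^{\infty}K\,d\Big(\frac1{a_s}\Big)=\frac{8\pi^2\hbar}{m}\,\langle\psi_D^4\rangle .
\label{eq:sum}
\end{equation}
The integrated loss is fixed by one single-particle average, however many channels are open. Under the golden rule the same integral diverges. Both this result and the preceding one hold at the minimum of any excited band, since the proofs only require that $\phi$ be even and the $(S,S)$ channels be open.

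\subsection{A depth-independent matrix element}

Let $\Lambda(z)$ denote Eq.~\eqref{eq:Lambda} with $E+i0$ replaced by $z$. Let $g(x,\epsilon)$ be the diagonal of the kernel of $(h-\epsilon)^{-1}$. Orthogonality of the Bloch waves gives $\langle0|\phi_\gamma\rangle=\delta_{n_1n_2}$, so
\begin{equation}
\partial_\epsilon\langle0|\Lambda(2\epsilon)|f\rangle=-\langle g\,f\rangle .
\label{eq:row}
\end{equation}
The extended-zone quasi-momentum obeys the Thouless relation $\langle g\rangle=i\,dk/d\epsilon$~\cite{Thouless}. Both $\Lambda_{00}(2\epsilon)$ and $-ik(\epsilon)$ equal $\sqrt{-\epsilon}+o(1)$ as $\epsilon\to-\infty$, so they coincide. At the bottom of the $D$ band $k=2$, and
\begin{equation}
\Lambda_{00}=-2i\qquad\text{at every depth.}
\label{eq:thouless}
\end{equation}

\section{Dependence of the lifetime on interaction and lattice depth}\label{sec:life}

\subsection{The slope and intercept of the lifetime versus $1/a_s^2$}

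At any depth, define $b_k=-\im\langle\phi|\Lambda^k|\phi\rangle$. Iterating $(y-\Lambda)^{-1}=a+a(y-\Lambda)^{-1}\Lambda$ gives $-\im A=b_1a^2+b_2a^3+b_3a^4+O(a^5)$. Hence
\begin{equation}
\tau=\frac{C}{a^2}\Big(1-\frac{b_2}{b_1}a\Big)+\tau_0+O(a),\qquad
C=\frac{\tau_*}{2b_1},\qquad
\tau_0=\tau_*\frac{b_2^2-b_1b_3}{2b_1^3}.
\label{eq:series}
\end{equation}
The remainder is controlled whenever the resolvent stays bounded. By the compactness stated below Eq.~\eqref{eq:Lambda}, this holds for $a\to0^-$. It also holds for $a\to0^+$ if $1/a$ keeps a fixed distance from the integers, near which bound pairs in high center-of-mass bands cross the energy $E$. Only $C$ is contained in the golden rule.

For a shallow lattice the dependence on $a$ can be summed. Appendix~\ref{app:shallow} derives
\begin{align}
\frac{\tau_*}{\tau}={}&\frac{4a^2}{1+4a^2}(1-\lambda)
+a^2\left[\frac v2+\Big(\frac{\sqrt3+\beta}{8}-\frac{\pi}{64}\Big)v^2\right]\nonumber\\
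&-v^2\im\left[\frac{a}{1+i\sqrt3\,a}
\Big(\frac56+\frac{i\alpha a}{1+2ia}+i\beta a\Big)^2\right]+o(v^2),
\label{eq:shallow}
\end{align}
where
\begin{equation}
\alpha=\tfrac12\ln3,\qquad\beta=\tfrac12\ln(2+\sqrt3),\qquad
\lambda=\frac{v^2}{32}\ln\frac{128}{9v^2}.
\label{eq:const}
\end{equation}
This holds as $v\to0$ at any fixed $y\ne\sqrt{j^2-4}$, $j=2,3,\dots$. The leading term is
\begin{equation}
\tau=\tau_*+\frac{\tau_*}{4k_l^2a_s^2},
\label{eq:zero}
\end{equation}
which has exactly the form of the empirical law of Ref.~\cite{Wei}. In this limit the condensate consists of two waves with momenta $\pm2\hbar k_l$. Equation~\eqref{eq:zero} agrees with $K=\frac12\sigma\,(4\hbar k_l/m)$ for the familiar cross-section $\sigma=8\pi a_s^2/(1+4k_l^2a_s^2)$. The intercept is thus the unitarity limit of a collision whose relative momentum is set by the lattice period.

The remaining terms of Eq.~\eqref{eq:shallow} describe the effect of the lattice. They are even in $a$, so the term $1/a$ in Eq.~\eqref{eq:series} is absent through order $v^2$. The imaginary part in the second line expands as $0.810a^2-4.084a^4+\cdots$, and we find
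\begin{align}
C&=\frac{\tau_*}{4}\left[1-\frac v8+0.156v^2+\lambda+o(v^2)\right],\\
\tau_0&=\tau_*\left[1-\frac v4+0.072v^2+\lambda+o(v^2)\right].
\end{align}
The intercept initially falls with depth. The truncated slope rises after a shallow dip near $s=0.8$. A falling intercept and a rising slope were observed for $5\le s\le10$~\cite{Wei}, although those depths are outside the controlled range of the expansion.

For $^6$Li$_2$ with $L=532$~nm and $n_D^i=10^{18}\,\mathrm m^{-3}$, the time scale is $\tau_*=0.15$~ms. In Eq.~\eqref{eq:zero} the intercept makes up $14\%$ of the lifetime at $a_s=655a_0$ and $41\%$ at $1330a_0$, where $a_0$ is the Bohr radius. As a comparison of scale only, this zero-depth formula gives $1.07$~ms at $655a_0$, and the value measured at $s=10$ is $(1.393\pm0.071)$~ms.

Close to unitarity the $(P,D)$ channel must be resummed. For $v\to0$ at fixed $y/v$, Appendix~\ref{app:shallow} gives a second linear law,
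\begin{equation}
\tau\simeq\tau_*\Big(\frac s8+\frac{8}{s\,a^2}\Big).
\label{eq:unitary}
\end{equation}
At large $a_s$ the lifetime therefore drops below the extrapolated intercept, but it saturates at $\tau_*s/8$.

\subsection{Growth of the lifetime in deep lattices}

In a deep lattice the wells have oscillator length $\ell=s^{-1/4}$. The overlap integrals grow as $1/\ell$, so the golden rule predicts $\tau\propto s^{-1/2}$. The full solution reverses this trend. For $s\to\infty$ at fixed $\eta=\sqrt{2\pi}\,\ell/a$, Appendix~\ref{app:deep} gives
\begin{equation}
\frac{\pi}{A}=\ln\frac{8\sqrt s}{\Delta_D}+\frac{15}{8}\eta+w_*+2\pi i+o(1).
\label{eq:deep}
\end{equation}
Here $\Delta_D=e^{-2\sqrt s+O(\ln s)}$ is the bandwidth, and $w_*$ is a real constant defined in the appendix. The limit is locally uniform in $\eta$ outside a discrete set of positive values, which are the positions of inelastic confinement-induced resonances~\cite{Sala}. The logarithm of the bandwidth is known from the lowest band, where it shifts the elastic resonance~\cite{OrsoShl,Wouters}. In the $D$ band it combines with the universal value $\im(1/A)=2$ to suppress the loss.

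A fixed $a_s\neq0$ corresponds to $\eta\to0$. Equations~\eqref{eq:tau} and \eqref{eq:deep} then give
\begin{equation}
\tau\simeq\frac{\tau_*}{\pi^2}\frac{U_0}{E_r},\qquad
K\simeq\frac{4\pi^2\hbar L}{m}\frac{E_r}{U_0}\qquad(U_0\to\infty),
\label{eq:linear}
\end{equation}
for either sign and any magnitude of $a_s$. The dilute-gas lifetime is therefore unbounded as a function of depth. For a condensate at the minimum of any band $\nu\ge1$, the same derivation gives
\begin{equation}
\im\frac1A\to\nu,\qquad K\simeq\frac{2\pi^2\nu\hbar L}{m}\frac{E_r}{U_0}.
\label{eq:nu}
\end{equation}
These limits are approached logarithmically slowly. Equation~\eqref{eq:Z} sums the corrections in powers of $1/\ln s$.

\section{Discussion of the scattering channels}\label{sec:channels}

\subsection{Branching ratios under strong interactions}

In the golden rule the branching ratios do not depend on $a_s$, and $(D,D)\to(P,P)$ dominates~\cite{Wei}. Neither property survives at strong interaction, because $\xi$ is no longer proportional to $\phi$. In the regime of Eq.~\eqref{eq:unitary}, the fraction of events ending in $(P,D)$ tends to one.

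In the deep-lattice limit, Appendix~\ref{app:deep} shows that every open channel satisfies
\begin{equation}
\langle\phi_\gamma|\xi\rangle/A\to\delta_{n_1n_2}.
\label{eq:branch}
\end{equation}
Both particles end in the same band, and each lower band receives the same fraction $1/\nu$. For the $D$ band, $(S,S)$ and $(P,P)$ each take half of the events. This holds although the wells become harmonic, and the channels $(P,P)$ and $(S,D)$ become degenerate.

\subsection{Opening of the $(P,F)$ channel}

The channels listed in Ref.~\cite{Wei} contain no band above $D$. However, Spielman \textit{et al.}~\cite{Spielman} noted that anharmonicity allows decay into $(P,F)$ and $(S,G)$ in a deep lattice. The first of these channels opens within the range of depths of Ref.~\cite{Wei}.

The $P$ and $F$ bands both have their minima at $q=1$. The channel is therefore open precisely when
\[
f\equiv2\mathcal E_D-\mathcal E_P-\mathcal E_F>0 .
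\]
Appendix~\ref{app:threshold} shows that $f$ changes sign between $s=13.2$ and $13.4$. Near threshold, $\epsilon_\gamma-E\simeq B(q-1)^2-f$ with $B>0$. Integrating the logarithm in Eq.~\eqref{eq:Lambda} for both orderings of the bands gives the singular term $2\sqrt{-f/B-i0}\,|\psi_P\psi_F\rangle\langle\psi_P\psi_F|$. Since $y-\Lambda$ is invertible at threshold, this term can be treated to first order for every $a$. It contributes
\begin{equation}
\delta K=\frac{16\hbar L}{m}\sqrt{\frac{|f|}{B}}\times
\begin{cases}\ \ \re\,\langle\psi_P\psi_F\,\xi\rangle^2,&f>0,\\[2pt]
-\im\,\langle\psi_P\psi_F\,\xi\rangle^2,&f<0,\end{cases}
\end{equation}
where the square is taken before the real or imaginary part. This is a Wigner cusp~\cite{Wigner}. For weak interactions, $|\langle\psi_P\psi_F\xi\rangle|\simeq0.59|a|$, and the lifetime falls with infinite slope just above $U_0\simeq13.3E_r$. The branch below threshold is absent from the golden rule. We do not claim that this channel accounts for the whole decline observed above $10E_r$.

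\subsection{Range of validity}

Our results concern binary collisions of structureless bosons at the band minimum. The mean-field energy and the collision energy must be small compared with the bandwidth. In a shallow lattice they must also be small compared with the $P$--$D$ gap. Equation~\eqref{eq:linear} therefore takes the dilute limit first, and it ceases to apply at a given density once $\Delta_D$ becomes too small. Secondary collisions and three-body loss are not included.

Feshbach molecules are structureless only approximately. With $a_s=0.6a_{12}$~\cite{PSS}, where $a_{12}$ is the atomic scattering length, their binding energy is $4E_r/(k_la_{12})^2$. This is about $8E_r$ at $a_s=1330a_0$, comparable to the energy released in a collision. The predictions near unitarity and the bound-pair resonances are thus better suited to bosonic atoms near a broad Feshbach resonance. Finally, we have not evaluated Eq.~\eqref{eq:Lambda} numerically for $5\le s\le14$, so we do not claim a quantitative fit to the data of Ref.~\cite{Wei}.

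\section{Conclusion}\label{sec:conclusion}

We have extended the theory of $D$-band collisional decay from lowest order to arbitrary scattering length. At every depth the two-body lifetime remains finite and nonzero through the Feshbach resonance, and the loss rate obeys the sum rule~\eqref{eq:sum}. The model produces an intercept without adjustable parameters, which is given by Eq.~\eqref{eq:series} in general and in closed form for shallow lattices.

In deep lattices the all-order result differs qualitatively from the golden rule. The dilute-gas lifetime grows linearly with depth, loses its dependence on $a_s$, and is limited by equal decay into all lower bands. These laws hold for every excited band and provide a two-body reference for identifying many-body effects in lifetime measurements.

\appendix

\section{The contact operator}\label{app:kernel}

Let $G_t(X,X')$ be the kernel of $e^{-th}$ on the line. Let $Q_t$ be the operator with kernel $G_t(X,X')^2$, acting on periodic functions. The Bloch expansion gives
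\[
Q_t=\sum_\gamma e^{-t\epsilon_\gamma}|\phi_\gamma\rangle\langle\phi_\gamma| .
\]
The transverse heat kernel is $e^{-\rho^2/8t}/8\pi t$. For real $z$ below the spectrum, the function $8\pi(H_0-z)^{-1}\delta(\mathbf r)\xi$ at $x_1=x_2$ is therefore $\int_0^\infty dt\,t^{-1}e^{zt-\rho^2/8t}Q_t\xi$. We subtract it from $\xi/\rho$, using $1/\rho=\int_0^\infty dt\,t^{-1}(8\pi t)^{-1/2}e^{-\rho^2/8t}$, and let $\rho\to0$:
\begin{equation}
\Lambda(z)=\int_0^\infty\frac{dt}{t}\left[(8\pi t)^{-1/2}-e^{zt}Q_t\right].
\label{eq:heat}
\end{equation}
Without a lattice, $Q_t|j\rangle=(8\pi t)^{-1/2}e^{-2j^2t}|j\rangle$. In that case $\Lambda(z)$ is diagonal with entries $\kappa_j=\sqrt{j^2-z/2}$.

Since $|V|\le2v$, the Feynman--Kac formula puts the ratio of $G_t^2$ to its free value between $e^{-4vt}$ and $e^{4vt}$. At $z=-2\mu^2$, the lattice thus changes $\Lambda$ by a Hermitian operator $R_\mu$ with
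\begin{equation}
\|R_\mu\|\le\int_0^\infty\frac{dt}{t}\,\frac{e^{-2\mu^2t}(e^{4vt}-1)}{\sqrt{8\pi t}}=\mu-\sqrt{\mu^2-2v}.
\end{equation}
Frullani's integral turns $\Lambda(z)-\Lambda(-2\mu^2)$ into the sum of logarithms in Eq.~\eqref{eq:Lambda}, which we continue to $z=E+i0$.

This sum converges in norm. The sum of $|\phi_\gamma\rangle\langle\phi_\gamma|$ over $\epsilon_\gamma\le M$ is bounded by $e\,Q_{1/M}=O(\sqrt M)$, and the logarithm is $O(1/\epsilon_\gamma)$. The tail beyond $M$ is therefore $O(M^{-1/2})$.

For each pair of bands, $\epsilon_\gamma-E$ is analytic in $q$, because all gaps of the Mathieu equation are open. It cannot vanish identically. Otherwise the entire Hill discriminant would satisfy $\mathcal D(\epsilon)=\mathcal D(E-\epsilon)$, although it diverges as $\epsilon\to-\infty$ and is bounded as $\epsilon\to+\infty$. The logarithms are thus integrable and the sum is a compact operator. Letting $\mu\to\infty$ shows that $\Lambda-\mathrm{diag}(0,1,2,\dots)$ is compact.

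The moments $b_k$ exist because $\Lambda$ preserves smoothness. To see this, expand the logarithm to a high finite order in $1/(\epsilon_\gamma+2\mu^2)$. Each power is a Laplace transform of $Q_t$. By the Feynman--Kac formula, these terms and $R_\mu$ are smooth under a common shift of $X$ and $X'$. The rest of the sum can be differentiated term by term.

\section{Expansion for a shallow lattice}\label{app:shallow}

\textit{Incoming state.} Perturbation theory for the Mathieu equation~\cite{DLMF} gives $\mathcal E_D=4+5v^2/12$ and $E_{P,0}=4-v^2/12$, up to $O(v^4)$. It also gives $\psi_D=\sqrt2\,[\cos2x+v(\frac14-\frac1{12}\cos4x)]+O(v^2)$. The components of $\phi$ are real, with $\phi_0=1$ exactly and
\begin{equation}
(\phi_1,\phi_2,\phi_3)=\tfrac1{\sqrt2}\left(\tfrac56v,\ 1,\ -\tfrac16v\right)+O(v^2).
\end{equation}
Higher components are $O(v^2)$.

\textit{Singular channels.} Levels that avoid $E$, or cross it with nonzero slope in $q$, give contributions to $\Lambda$ that are analytic in $v$ and $E$. For a crossing, this follows by deforming the $q$ contour. A free pair with momenta $(j+k,j-k)$ has energy $8$ only at $(|j|,|k|)=(0,2)$, $(1,\sqrt3)$ and $(2,0)$. The second point is a simple crossing. The other two involve the $P$ and $D$ bands near $q=0$.

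In that region, in the basis continuing $e^{i(q\pm2)x}$,
\begin{equation}
h\simeq\bar\epsilon+q^2+4q\,\sigma_z+\delta\,\sigma_x,\qquad
\bar\epsilon=4+v^2/6,\qquad\delta=v^2/4 .
\label{eq:two}
\end{equation}
Put $\Omega=\sqrt{16q^2+\delta^2}$ and $\sin\theta=\delta/\Omega$. To leading order, the detunings and the even parts of the contact amplitudes are
\begin{equation}
\begin{array}{c|ccc}
 &(D,D)&(P,P)&(P,D)\\ \hline
\epsilon_\gamma-E&\ 2(q^2-\delta+\Omega)\ &\ 2(q^2-\delta-\Omega)\ &\ 2(q^2-\delta)\\
\phi_\gamma&1+\sin\theta\cos4X&1-\sin\theta\cos4X&\cos\theta\cos4X
\end{array}
\label{eq:block}
\end{equation}
The $(P,D)$ channel is open for $|q|<v/2$. Its logarithm integrates to $\Lambda_{22}\simeq\sqrt{-\delta-i0}=-iv/2$. The mixing has $\sin\theta\le\min(1,\delta/4|q|)$, so it changes the $q$ integrals only by $O(v^2\ln^2v)$.

\textit{First-order couplings.} The pair potential $4v\cos2X\cos(x_1-x_2)$ couples $e^{2ijX}$ to $e^{2i(j+1)X}$. The free relative Green function is $e^{-\kappa_jr}/8\pi r$. The corresponding element of $\Lambda$ is
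\begin{equation}
8\pi\int d^3r\,\frac{e^{-(\kappa_j+\kappa_{j+1})r}}{(8\pi r)^2}\,2v\cos(x_1-x_2)
=v\arctan\frac{1}{\kappa_j+\kappa_{j+1}} .
\end{equation}
We continue this to $(\kappa_0,\kappa_1,\kappa_2,\kappa_3)=(-2i,-i\sqrt3,0,\sqrt5)$. In the even basis, to first order,
\begin{equation}
\Lambda_{01}=i\alpha v/\sqrt2,\qquad\Lambda_{12}=i\beta v,\qquad\Lambda_{23}=v\arctan(1/\sqrt5).
\end{equation}
At zeroth order $\xi$ has only the components $0$ and $2$. The only second-order elements needed are therefore $\Lambda_{22}$, $\Lambda_{02}$ and $\Lambda_{00}$. The last is fixed by Eq.~\eqref{eq:thouless}.

\textit{The element $\Lambda_{22}$.} Only its imaginary part enters the loss at order $v^2$. The contributions to Eq.~\eqref{eq:W} come from $(P,D)$, from $(P,P)$, and from the pairs $\pm(1+k,1-k)$ with $|k|<\sqrt3$. First-order perturbation of the plane waves gives these pairs the overlap $-v/[\sqrt2(4-k^2)]$ with $|2\rangle$. Mixing among states that are all open leaves the sum unchanged. In the same order, the three contributions are
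\begin{align}
W_{22}&=\frac12\int_{-v/2}^{v/2}\cos^2\theta\,dq+\frac14\int\sin^2\theta\,dq
+\frac{v^2}{2}\int_{-\sqrt3}^{\sqrt3}\frac{dk}{(4-k^2)^2}+o(v^2)\nonumber\\
&=\frac v2-\frac{\pi v^2}{64}+\frac{\sqrt3+\beta}{8}v^2+o(v^2),
\end{align}
where we used $\int\sin^2\theta\,dq\simeq\pi\delta/4$.

\textit{The element $\Lambda_{02}$.} The function $g$ is a product of two solutions, so it obeys Eq.~\eqref{eq:rec}. Away from the gaps, with $\epsilon=k^2$, this gives
\[
\langle g\cos4x\rangle\simeq\frac{i}{2k}\,\frac{3v^2}{8(k^2-1)(k^2-4)} .
\]
Integrating Eq.~\eqref{eq:row} from $\epsilon=-\infty$ through the upper half-plane, we find
\begin{equation}
\frac{\Lambda_{02}(2\epsilon)}{\sqrt2}\simeq\frac{iv^2}{32}\left[\ln\frac{k+2}{k-2}-2\ln\frac{k+1}{k-1}\right]
\simeq\frac{iv^2}{32}\ln\frac{16}{9\epsilon'} .
\end{equation}
The last form holds for $\delta\ll\epsilon'\equiv\epsilon-\bar\epsilon\ll1$. Closer to the gap, Eq.~\eqref{eq:two} gives
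\begin{equation}
\langle g\cos4x\rangle\simeq\int\frac{dq}{2\pi}\,\frac{\delta}{\Omega^2-(\epsilon'+i0)^2}
=\frac{i\delta}{8\sqrt{\epsilon'^2-\delta^2}} .
\end{equation}
Integration replaces $\epsilon'$ in the logarithm by $(\epsilon'+\sqrt{\epsilon'^2-\delta^2})/2$. At the band bottom $\epsilon'=\delta$, so $\Lambda_{02}=i\sqrt2\,\lambda+o(v^2)$, with $\lambda$ as in Eq.~\eqref{eq:const}.

\textit{The amplitude.} Set $d_j=1/(y-\Lambda_{jj})$. Expanding the resolvent in the off-diagonal elements gives
\begin{equation}
A=d_0+\phi_2^2d_2+2i\lambda d_0d_2
+\frac{v^2}{2}d_1\Big(\frac56+i\alpha d_0+i\beta d_2\Big)^2
+\frac{v^2}{2}d_3\Big(\frac16-d_2\arctan\frac1{\sqrt5}\Big)^2+o(v^2).
\end{equation}
Here $d_0=a/(1+2ia)$ and $\im(\phi_2^2d_2)=-a^2W_{22}/2+o(v^2)$. In the last three terms we may set $d_2=a$ and $d_1=a/(1+i\sqrt3a)$. The final term is real to this order. Taking $-2\im A$ gives Eq.~\eqref{eq:shallow}.

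For $y=O(v)$, only $d_2$ is large. Eliminating the other components shifts $\Lambda_{22}$ by $O(v^2)$. Then $A\simeq1/(2y+iv)$, which gives Eq.~\eqref{eq:unitary}. The leading flux is $|\xi_2|^2v/2$, and it is carried by $(P,D)$.

\section{Limit of a deep lattice}\label{app:deep}

We treat a general band $\nu\geq1$. Place a well at the origin and measure energies from its bottom. Put $\omega=2\sqrt s$ and $\chi^2=1/(\sqrt{2\pi}\ell)$, so that $y=\chi^2\eta$. Round brackets denote integrals over one cell.

\textit{Harmonic well.} A pair state $|N,2j\rangle$ with $N$ center-of-mass and $2j$ relative quanta has the contact amplitude $(-1)^j\sqrt{c_j}\,\chi\Phi_N(X)$. Here $\Phi_N$ is the normalized center-of-mass state and $c_j$ is given in Eq.~\eqref{eq:cj}. Equation~\eqref{eq:heat} gives $\Lambda(z)\Phi_N=-\chi^2w(x)\Phi_N$, where $2x=z/\omega-N-1$ and
\begin{equation}
w(x)=\int_0^\infty\frac{du}{u}\left[\frac{e^{xu}}{\sqrt{1-e^{-u}}}-\frac1{\sqrt u}\right]\quad(x<0),\qquad
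w'(x)=\sum_{l\ge0}\frac{c_l}{l-x-i0}.
\end{equation}
This is the function introduced in Ref.~\cite{Petrov}. The integrand shows that $w(x)<0$ for $x\le-1$. At $z=E$ we have $x=\nu-N/2$, and $w$ diverges for $N\le2\nu$. Its finite parts are
\begin{equation}
w_j=\lim_{x\uparrow j}\,[w(x)+c_j\ln(j-x)],\qquad
\im w_j=\pi\sum_{l<j}c_l=2\pi jc_j .
\label{eq:wj}
\end{equation}

\textit{Degenerate shell.} The divergence comes from the channels $(\nu-r,\nu+r)$ with $r=0,\dots,\nu$. The lattice lifts their degeneracy. The Mathieu asymptotics~\cite{DLMF} give
\[
E_{n,q}=\omega\left(n+\tfrac12\right)-\tfrac14(2n^2+2n+1)+o(1),
\]
with cosine-shaped bands of width $\Delta_n=e^{-2\sqrt s+O(\ln s)}$. Thus $E-\epsilon_\gamma\to r^2$ for $r\ge1$. Let $\mathcal L_r$ be the zone average of $-\ln[(\epsilon_\gamma-E-i0)/2\omega]$. Up to $o(1)$,
\begin{equation}
\mathcal L_0=\ln(4\omega/\Delta_\nu),\qquad
\mathcal L_r=\ln(2\omega/r^2)+i\pi\quad(r\ge1).
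\end{equation}
Let $\chi u_r$ be the contact amplitude of the normalized symmetric pair state $r$ in one well. Its dependence on $q$ is exponentially small, and $\phi=\pi\chi u_0$. Define $T_s$ by
\begin{equation}
\Lambda/\chi^2=T_s-\sum_r(\mathcal L_r-i)\,|u_r)(u_r| .
\label{eq:split}
\end{equation}
In $T_s$ all shell logarithms are replaced by the same constant $-i$. Its harmonic limit $T_\infty$ is therefore diagonal in the $\Phi_N$. The eigenvalues are $-(w_j+ic_j)$ for $N=2\nu-2j$, and $-w(-k)>0$ for $N=2\nu+2k$ with $k\ge1$. The latter are the values of $\eta$ excluded from Eq.~\eqref{eq:deep}.

\textit{Convergence.} We need $(\eta-T_s)^{-1}\to(\eta-T_\infty)^{-1}$. Use $\ell$ as the unit of length. By Eq.~\eqref{eq:heat}, the quadratic form of $\Lambda(0)$ is
\begin{equation}
\frac12\iint J(X,X')\,|\xi(X)-\xi(X')|^2+\int\mathcal U(X)\,|\xi(X)|^2 ,
\end{equation}
where $J=\int dt\,t^{-1}G_t^2$ and $\mathcal U=\int dt\,t^{-1}[(8\pi t)^{-1/2}-G_{2t}(X,X)]\ge0$. Within the cell, the potential lies between $4X^2/\pi^2$ and $X^2$. The Feynman--Kac formula then gives two bounds, uniformly for large $s$ and with some $c>0$. Times $t\sim|X-X'|^2$ give $J\ge c|X-X'|^{-2}$ on bounded sets. Times $t\sim X^{-2}$ give $\mathcal U\ge c|X|$ for $|X|\ge1$. A normalized family with bounded form is therefore precompact in $L^2$.

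The difference $T_s-\Lambda(0)/\chi^2$ converges in norm. Each band converges to an oscillator level, and the tail estimate of Appendix~\ref{app:kernel} is uniform for a nonnegative potential. Hence any normalized sequence with $(\eta-T_s)\xi_s\to0$ has a subsequence converging to a null vector of $\eta-T_\infty$. No such vector exists for the allowed $\eta$, so the resolvents are uniformly bounded. The same compactness shows that they converge on the vectors $u_r$, locally uniformly in $\eta$.

\textit{Solution.} Let $t_r=\chi(u_r|\xi)$, so that $A=t_0$, and let $M_{rr'}=(u_r|(\eta-T_s)^{-1}|u_{r'})$. Equations~\eqref{eq:contact} and \eqref{eq:split} give
\[
\sum_{r'}\left[(M^{-1})_{rr'}+(\mathcal L_r-i)\delta_{rr'}\right]t_{r'}=\pi\delta_{r0}.
\]
Let $O_{rj}$ be the orthogonal matrix of overlaps of the pair states $r$ with $|2\nu-2j,2j\rangle$. Then $M\to O\,\mathrm{diag}[c_j/(\eta+w_j+ic_j)]\,O^T$. The auxiliary constant $i$ cancels, leaving
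\begin{equation}
A=\pi(Z^{-1})_{00},\qquad
Z_{rr'}=\mathcal L_r\delta_{rr'}+\sum_{j=0}^{\nu}O_{rj}O_{r'j}\frac{\eta+w_j}{c_j}+o(1).
\label{eq:Z}
\end{equation}
All $\mathcal L_r$ diverge as $s\to\infty$. Thus $t_r/t_0\to\delta_{r0}$ and $\pi/A=Z_{00}+O(1/\ln s)$. By Eq.~\eqref{eq:wj},
\[
\im Z_{00}\to\pi\sum_j2j\,O_{0j}^2=\pi\nu ,
\]
because the state $(\nu,\nu)$ has on average $\nu$ relative quanta. Together with $\mathcal L_0\simeq2\sqrt s$, this proves Eq.~\eqref{eq:nu}.

For $\nu=2$ we have $(c_0,c_1,c_2)=(1,\frac12,\frac38)$ and
\begin{equation}
O=\frac1{\sqrt8}\begin{pmatrix}\sqrt3&-\sqrt2&\sqrt3\\2&0&-2\\1&\sqrt6&1\end{pmatrix},
\end{equation}
with rows $(D,D)$, $(P,F)$ and $(S,G)$. This gives Eq.~\eqref{eq:deep}, with $w_*=\re(\frac38w_0+\frac12w_1+w_2)$.

Finally, $\xi/A$ converges to a vector in the span of $\Phi_0,\Phi_2,\dots,\Phi_{2\nu}$, which is uniquely fixed by $t_r/t_0=\delta_{r0}$. This span contains every even product $\varphi_{n_1}\varphi_{n_2}$ of single-particle oscillator states with $n_1+n_2\le2\nu$. The projection of the constant function $1$ onto the span has overlap $\int\varphi_{n_1}\varphi_{n_2}=\delta_{n_1n_2}$ with each product. It therefore satisfies the conditions and is the limit. This proves Eq.~\eqref{eq:branch}. As a check, the $\nu$ surviving channels give $\langle\xi|W|\xi\rangle\simeq\nu|A|^2$, in agreement with Eq.~\eqref{eq:nu}.

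\section{Threshold of the $(P,F)$ channel}\label{app:threshold}

The Fourier recurrences of the Mathieu equation give $\mathcal E_D$ as a root of
\begin{equation}
\epsilon-4-\frac{2v^2}{\epsilon}+\frac{v^2}{16-\epsilon-v^2/[36-\epsilon-v^2/(64-\epsilon-\cdots)]}=0 ,
\end{equation}
and $\mathcal E_P$, $\mathcal E_F$ as the two lowest roots of
\begin{equation}
(\epsilon-1-v)\left\{\epsilon-9+\frac{v^2}{25-\epsilon-v^2/[49-\epsilon-v^2/(81-\epsilon-\cdots)]}\right\}=v^2 .
\end{equation}
The values in Table~\ref{tab:edges} can be checked by substitution. Interpolation places the threshold at $s\simeq13.3$.

\begin{table}[h]
\caption{Band minima on both sides of the $(P,F)$ threshold, in units of $E_r$.}
\label{tab:edges}
\begin{tabular}{ccccc}
\hline
$s$&$\quad\mathcal E_P\quad$&$\quad\mathcal E_D\quad$&$\quad\mathcal E_F\quad$&$f$\\ \hline
$13.2$&$2.4911$&$6.2941$&$10.1238$&$-0.027$\\
$13.4$&$2.4835$&$6.3346$&$10.1602$&$+0.025$\\ \hline
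\end{tabular}
\end{table}

At threshold the same recurrences give
\begin{align}
\psi_D&\propto0.527+\cos2x-0.357\cos4x+0.040\cos6x-\cdots,\nonumber\\
\psi_P&\propto\cos x-0.553\cos3x+0.083\cos5x-0.006\cos7x+\cdots,\\
\psi_F&\propto0.572\cos x+\cos3x-0.228\cos5x+0.020\cos7x-\cdots.\nonumber
\end{align}
The mean squares of these series are $0.842$, $0.656$ and $0.690$. The square of the first, multiplied by the other two, has mean $0.333$. Hence $\langle\psi_P\psi_F\psi_D^2\rangle\simeq0.59$.

\end{document}
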